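\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,array}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mrq}{\mathsf{minrk}_q}
\newcommand{\mm}{\mathsf{mm}}
\newcommand{\cc}{\mathsf{cc}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\DG}{\mathcal{D}_{\mathcal{G}}}
\newcommand{\bM}{\boldsymbol{M}}
\newcommand{\fq}{\mathbb{F}_q}
\newcommand{\ft}{\mathbb{F}_2}
\newcommand{\et}{\emph{et al.}}

\title{A Short Proof of the Hardness of\\ Linear Index Coding of Length Two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dau, Skachek, and Chee (2012) proved that recognizing the digraphs of binary
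\emph{min-rank} two is NP-complete. In this work, their theorem is derived from
a single equivalence: a graph is $(q+1)$-colorable exactly when the complement
of its \emph{line digraph} has min-rank two over $\fq$. Each direction takes a
few lines. The proof needs no gadgets and no intermediate problem, and it covers
all finite fields at once.

Additionally, the characterization of connected graphs of order $n$ and min-rank
$n-2$, due to the same authors, is obtained by inspecting one longest path.
\end{abstract}

\section{Introduction}

A sender who broadcasts to several receivers can often save transmissions when
the receivers already hold some of the messages. This situation is modeled by
the Index Coding with Side Information (ICSI) problem of Birk and
Kol~\cite{BK}. An instance is described by a digraph, and Bar-Yossef
{\et}~\cite{BBJK} identified the length of its shortest scalar linear code with
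the min-rank of that digraph, a parameter introduced by Haemers~\cite{Haemers}.

For undirected graphs, Peeters~\cite{Peeters} showed that min-rank two is easy
to recognize, while min-rank at most three is NP-complete. The main theorem of
Dau, Skachek, and Chee~\cite[Theorem~V.2]{DSC} says that for digraphs over
$\ft$ the hardness begins already at two. Their proof has two stages. The
digraphs of min-rank two are first characterized by a new kind of coloring,
called \emph{fair}. Ordinary coloring is then reduced to fair coloring by
gadgets, which clone each vertex and use further vertices to make the clones
agree. Maleki {\et}~\cite{MCJ} remarked on the same hardness in the language of
interference alignment. Ebrahimi and Jafari Siavoshani~\cite{EJ} gave another
proof, valid over every finite field and for every threshold $k\ge2$. They
recast min-rank as a homomorphism problem and then apply the dichotomy theorem
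of Barto, Kozik, and Niven~\cite{BKN}, a deep result proved by universal
algebra.

In this paper, we pass from colorings to matrices directly. We index the rows
and columns of a matrix by the ordered pairs $uv$ of adjacent vertices of a
graph, and we ask for a nonzero diagonal and for a zero in each position
$(uv,vz)$. A coloring yields such a matrix of rank two through a $2\times2$
determinant. In the other direction, the color of $v$ is the span of the rows
$uv$. The three proofs are compared in the table below.

\begin{center}
\footnotesize
\begin{tabular}{|m{1.3cm}|m{1cm}|m{4.8cm}|}
\hline
Proof & Fields & Ingredients \\ \hline
\cite{DSC} & $\ft$ & Characterization by fair colorings; gadget reduction from
coloring to fair coloring \\ \hline
\cite{EJ} & all $\fq$ & Characterization by homomorphisms; dichotomy theorem
of~\cite{BKN} \\ \hline
This paper & all $\fq$ & Direct equivalence with coloring
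(Proposition~\ref{pro:main}) \\ \hline
\end{tabular}
\end{center}

The tools we use are not new. Line digraphs are due to Harary and
Norman~\cite{HN}. Their colorings were studied in~\cite{HE,PR} and applied to
hardness by Wrochna and \v{Z}ivn\'y~\cite{WZ}. The closest earlier work is that
of Chawin and Haviv~\cite{CH}, who used line digraphs to show that min-rank is
hard to approximate. The idea of labeling a vertex by the span of the vectors on
its incoming arcs appears there. However, they work with the \emph{underlying
undirected graph} of the line digraph, and for undirected graphs min-rank two is
easy. Our observation is that, with the directions kept, rank two corresponds
exactly to $q+1$ colors. Using the one-dimensional subspaces of $\fq^2$ as
colors is familiar from network coding~\cite{LL} and from interference
alignment~\cite{MCJ}.

Sections~\ref{sec:notation} and~\ref{sec:icsi} contain the definitions. The
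equivalence is proved in Section~\ref{sec:line}, and the main theorem is deduced
in Section~\ref{sec:hardness}. Section~\ref{sec:n-2}, which is independent of
these two sections, treats graphs of min-rank $n-2$. We conclude in
Section~\ref{sec:conclusion}. The only result used without proof, apart from
basic linear algebra and the basic properties of entropy, is that deciding
whether a graph is $3$-colorable is NP-complete~\cite{GJS}.

\section{Notation and Definitions}
\label{sec:notation}

We write $[n]=\{1,\ldots,n\}$, and $\fq$ stands for the field with $q$ elements.
A two-dimensional space over $\fq$ has exactly $(q^2-1)/(q-1)=q+1$ subspaces of
dimension one.

All graphs and digraphs are finite and simple; a digraph may contain two
opposite arcs. A digraph is \emph{complete} if every ordered pair of distinct
vertices is an arc. A graph is \emph{$k$-colorable} if its vertices can be given
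at most $k$ colors so that adjacent vertices receive different colors. For a
graph $\G$, let $\alpha(\G)$ be the largest size of an independent set,
$\mm(\G)$ the largest number of pairwise disjoint edges, and $\cc(\G)$ the least
number of cliques that partition the vertex set.

\section{Index Codes and Min-Ranks}
\label{sec:icsi}

Let $\D$ be a digraph on $[n]$. A sender holds messages
$x_1,\ldots,x_n\in\fq^t$. The receiver $R_i$ wants $x_i$, and knows $x_j$
whenever $(i,j)$ is an arc. An \emph{index code} of \emph{rate} $\kappa/t$ is a
map $\fq^{nt}\to\fq^\kappa$ whose value, together with the side information,
lets every $R_i$ determine $x_i$. The \emph{broadcast rate} $\beta_q(\D)$ is the
limit of the optimal rate as $t\to\infty$.

\begin{definition}[\cite{Haemers}]
A matrix $\bM=(m_{i,j})$ over $\fq$, with rows and columns indexed by the
vertices of $\D$, \emph{fits} $\D$ if its diagonal entries are nonzero and
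$m_{i,j}=0$ whenever $i\ne j$ and $(i,j)$ is not an arc. The least rank of such
a matrix is the \emph{min-rank} $\mrq(\D)$. A graph is treated as a digraph with
two opposite arcs for each edge.
\end{definition}

The min-rank is the optimal rate among linear codes with $t=1$~\cite{BBJK}. This
fact motivates the problem but is not needed below.

\section{Line Digraphs and Min-Rank Two}
\label{sec:line}

In this section, $\G$ is a graph with at least one edge and no isolated
vertices.

\begin{definition}
The vertices of the digraph $\DG$ are the ordered pairs $uv$ of adjacent
vertices of $\G$. There is an arc from $uv$ to another vertex $wz$ if and only
if $v\ne w$.
\end{definition}

Thus $\DG$ is the complement of the line digraph of $\G$, and $\bM$ fits $\DG$
if and only if
\begin{equation}
\label{eq:fit}
m_{uv,uv}\ne0 \quad\text{and}\quad m_{uv,vz}=0
\end{equation}
for all vertices $uv$ and $vz$ of $\DG$. For any edge $\{u,v\}$, the rows and
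columns $uv$ and $vu$ then form a nonsingular diagonal sub-matrix. Hence
$\mrq(\DG)\ge2$.

\begin{proposition}
\label{pro:main}
The graph $\G$ is $(q+1)$-colorable if and only if $\mrq(\DG)=2$.
\end{proposition}

\begin{proof}
\mbox{}\\
\noindent{\bf The ONLY IF direction:}
Color $\G$ with $q+1$ pairwise linearly independent vectors of $\fq^2$. Let
$(a_v,b_v)$ be the color of $v$, and put
\[
m_{uv,wz}=a_vb_w-b_va_w .
\]
This entry is zero exactly when $v$ and $w$ have the same color, so
\eqref{eq:fit} holds. The matrix is a difference of two matrices of rank at most
one, so its rank is at most two.

\noindent{\bf The IF direction:}
Let $\bM$ have rank two and satisfy \eqref{eq:fit}. For each vertex $v$ of $\G$,
let $U_v$ be the span of the rows $uv$, where $u$ runs over the neighbors of
$v$. This space is nonzero. Let $z$ be any neighbor of $v$. By \eqref{eq:fit},
all vectors of $U_v$ vanish in column $vz$, whereas row $vz$, which lies in
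$U_z$, does not. Therefore $U_v\ne U_z$, and $U_v$ is not the whole row space.
So $v\mapsto U_v$ is a coloring of $\G$ by the $q+1$ one-dimensional subspaces
of the row space.
\end{proof}

\begin{example}
Let $q=2$ and let $\G$ be the triangle on $\{1,2,3\}$. With the pairs ordered as
$12,13,21,23,31,32$, the construction gives
\[
\bM=\begin{pmatrix}
1&1&0&0&1&1\\
1&1&1&1&0&0\\
0&0&1&1&1&1\\
1&1&1&1&0&0\\
0&0&1&1&1&1\\
1&1&0&0&1&1
\end{pmatrix}.
\]
There are three distinct rows, one for each color, and their sum is zero.
\end{example}

\section{The Hardness of Recognizing Min-Rank Two}
\label{sec:hardness}

The case $q=2$ of the following theorem is \cite[Theorem~V.2]{DSC}.

\begin{theorem}
\label{thm:main}
Fix a prime power $q$. It is NP-complete to decide whether a given digraph $\D$
satisfies $\mrq(\D)=2$. On the other hand, the condition $\beta_q(\D)=2$ can be
tested in polynomial time.
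\end{theorem}

\begin{proof}[Proof of the first assertion]
A complete digraph is fitted by the all-one matrix, which has rank one. In any
other digraph, a missing arc forces a nonsingular triangular $2\times2$
sub-matrix in every fitting matrix. So $\mrq(\D)=2$ if and only if $\D$ is not
complete and some matrix of rank two fits it. Hence the problem is in NP.

Deciding $(q+1)$-colorability is NP-hard: for $q=2$ this is~\cite{GJS}, and for
larger $q$ one adds $q-2$ vertices, each adjacent to all other vertices. We may
discard isolated vertices and assume that an edge remains. The digraph $\DG$ can
be built from $\G$ in polynomial time, so Proposition~\ref{pro:main} gives the
required reduction.
\end{proof}

The second assertion is not proved in~\cite{DSC}, but is quoted there for
contrast from Blasiak {\et}~\cite{BKL}. It plays no part in the hardness proof.
For completeness, we prove it in the Appendix.

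\begin{remark}
Fix $k\ge2$ and add $k-2$ isolated vertices to $\DG$. This appends a nonsingular
diagonal block to every fitting matrix, and so raises the min-rank by exactly
$k-2$. Thus deciding whether $\mrq(\D)\le k$ is NP-complete, which is the full
hardness theorem of~\cite{EJ}.
\end{remark}

\begin{remark}
A coloring of a digraph is \emph{fair}~\cite{DSC} if the ends of every arc have
different colors and the out-neighbors of every vertex have a common color. In
the line digraph of $\G$, the out-neighbors of $uv$ are all the pairs $vz$.
Hence its fair colorings are precisely the maps $vz\mapsto\phi(v)$, where $\phi$
is a coloring of $\G$. So the NP-completeness of fair $k$-coloring for $k\ge3$
\cite[Theorem~V.1]{DSC}, though no longer needed, follows from the same
construction.
\end{remark}

\section{Graphs of Min-Rank $n-2$}
\label{sec:n-2}

The longest proof in~\cite{DSC} is that of the next theorem. It examines six
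configurations of a maximum matching, some with sub-cases. Starting from a
longest path removes most of this work. Let $F$ be the graph formed by a
triangle on $a,b,c$ and the edges $\{c,d\}$, $\{d,f\}$, $\{d,g\}$.

\begin{theorem}[\cite{DSC}]
A connected graph $\G$ of order $n\ge6$ has $\mrq(\G)=n-2$ if and only if
$\mm(\G)=2$ and no subgraph of $\G$ is isomorphic to $F$.
\end{theorem}

\begin{proof}
We use the standard bounds $\alpha(\G)\le\mrq(\G)\le\cc(\G)$. They hold because
an independent set gives a nonsingular diagonal sub-matrix, and a partition into
cliques gives a fitting matrix made of all-one blocks.

\noindent{\bf The ONLY IF direction:}
If $\G$ contains three disjoint edges or a copy of $F$, then six of its vertices
can be partitioned into three cliques, so $\mrq(\G)\le n-3$. If $\mm(\G)\le1$,
then $\G$ is a star, so $\mrq(\G)\ge\alpha(\G)=n-1$.

\noindent{\bf The IF direction:}
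Two disjoint edges give $\cc(\G)\le n-2$. It remains to find two vertices that
meet every edge, since then $\alpha(\G)\ge n-2$.

Let $P$ be a longest path. It has at least four vertices, since two disjoint
edges can be linked by a shortest path between them. As $\mm(\G)=2$, it has at
most five vertices and meets every edge. As $n\ge6$, some vertex $g$ outside $P$
has a neighbor on $P$. The ends of $P$ have no neighbors outside $P$. They are
also nonadjacent, for otherwise $P$ would close into a cycle, which together
with $g$ would contain a longer path.

If $P=(a,b,c,d)$, it follows that $\{b,c\}$ meets every edge. Now let
$P=(a,b,c,d,f)$. An edge from $c$ to a vertex outside $P$ would be disjoint from
$\{a,b\}$ and $\{d,f\}$. So the only possible edges that miss $\{b,d\}$ are
$\{a,c\}$ and $\{c,f\}$, and $g$ is adjacent to $b$ or $d$. Suppose, by
symmetry, that $\{a,c\}$ is an edge. If $g$ is adjacent to $b$, then $\{g,b\}$,
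$\{a,c\}$, $\{d,f\}$ are disjoint edges. If $g$ is adjacent to $d$, then $\G$
contains $F$. Both are excluded, so $\{b,d\}$ meets every edge.
\end{proof}

\section{Conclusion and an Open Problem}
\label{sec:conclusion}

On complements of line digraphs, finding a scalar linear index code of length
two over $\fq$ amounts to coloring a graph with $q+1$ colors. The hardness
theorems of~\cite{DSC} and~\cite{EJ} both follow from this fact.

The construction gives no hardness for the broadcast rate. Indeed, the classes
of $\DG$, in the sense of the Appendix, consist of the pairs with a common first
vertex, and so $\beta_q(\DG)=2$ for every $\G$. The following form of a question
from~\cite{DSC} is therefore not addressed here.

\medskip
\noindent{\bf Open Problem:} For a fixed rational $r>2$, how hard is it to
decide whether $\beta_q(\D)\le r$?

\begin{thebibliography}{99}

\bibitem{BK}
Y.~Birk and T.~Kol, ``Informed-source coding-on-demand (ISCOD) over broadcast
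channels,'' in \emph{Proc. IEEE INFOCOM}, 1998.

\bibitem{BBJK}
Z.~Bar-Yossef, Y.~Birk, T.~S. Jayram, and T.~Kol, ``Index coding with side
information,'' \emph{IEEE Trans. Inf. Theory}, vol.~57, no.~3, pp.~1479--1494,
2011.

\bibitem{Haemers}
W.~Haemers, ``An upper bound for the Shannon capacity of a graph,''
\emph{Colloq. Math. Soc. J\'anos Bolyai}, vol.~25, pp.~267--272, 1978.

\bibitem{Peeters}
R.~Peeters, ``Orthogonal representations over finite fields and the chromatic
number of graphs,'' \emph{Combinatorica}, vol.~16, pp.~417--431, 1996.

\bibitem{DSC}
S.~H. Dau, V.~Skachek, and Y.~M. Chee, ``Optimal index codes with near-extreme
rates,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, no.~3, pp.~1515--1527, 2014.
Theorem numbers refer to arXiv:1202.1150.

\bibitem{MCJ}
H.~Maleki, V.~R. Cadambe, and S.~A. Jafar, ``Index coding -- an interference
alignment perspective,'' arXiv:1205.1483, 2012.

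\bibitem{EJ}
J.~B. Ebrahimi and M.~Jafari Siavoshani, ``Linear index coding via graph
homomorphism,'' arXiv:1410.1371, 2014.

\bibitem{BKN}
L.~Barto, M.~Kozik, and T.~Niven, ``The CSP dichotomy holds for digraphs with no
sources and no sinks,'' \emph{SIAM J. Comput.}, vol.~38, pp.~1782--1802, 2009.

\bibitem{HN}
F.~Harary and R.~Z. Norman, ``Some properties of line digraphs,'' \emph{Rend.
Circ. Mat. Palermo}, vol.~9, pp.~161--168, 1960.

\bibitem{HE}
C.~C. Harner and R.~C. Entringer, ``Arc colorings of digraphs,'' \emph{J.
Combin. Theory Ser. B}, vol.~13, pp.~219--225, 1972.

\bibitem{PR}
S.~Poljak and V.~R\"odl, ``On the arc-chromatic number of a digraph,'' \emph{J.
Combin. Theory Ser. B}, vol.~31, pp.~190--198, 1981.

\bibitem{WZ}
M.~Wrochna and S.~\v{Z}ivn\'y, ``Improved hardness for $H$-colourings of
$G$-colourable graphs,'' arXiv:1907.00872, 2019.

\bibitem{CH}
D.~Chawin and I.~Haviv, ``Improved NP-hardness of approximation for
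orthogonality dimension and minrank,'' arXiv:2301.00732, 2023.

\bibitem{LL}
A.~Rasala Lehman and E.~Lehman, ``Complexity classification of network
information flow problems,'' in \emph{Proc. ACM-SIAM SODA}, 2004.

\bibitem{GJS}
M.~R. Garey, D.~S. Johnson, and L.~Stockmeyer, ``Some simplified NP-complete
graph problems,'' \emph{Theoret. Comput. Sci.}, vol.~1, pp.~237--267, 1976.

\bibitem{BKL}
A.~Blasiak, R.~Kleinberg, and E.~Lubetzky, ``Index coding via linear
programming,'' arXiv:1004.1379, 2010.

\end{thebibliography}

\section*{Appendix}

The criterion below, the code, and the entropy method all come
from~\cite{BKL,MCJ}. No novelty is claimed for them.

\begin{proof}[Proof of the second assertion of Theorem~\ref{thm:main}]
If $\D$ is complete, broadcasting the sum of the messages gives
$\beta_q(\D)\le1$. Assume that $\D$ is not complete. Let $I_i$ be the set of all
$j\ne i$ such that $R_i$ does not know $x_j$. Join two vertices if they lie in a
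common set $I_i$, and call the connected components of the resulting graph
\emph{classes}. A \emph{conflict} is a pair $i,j$ in the same class with
$j\in I_i$. We show that $\beta_q(\D)=2$ if and only if there is no conflict,
which can be checked in polynomial time.

\noindent{\bf Upper bound:}
Suppose that there is no conflict. For any $t$ with $q^t\ge n$, identify
$\fq^t$ with the field of order $q^t$. Label the classes by distinct field
elements, and let $\lambda_j$ be the label of the class of $j$. Broadcast
$\sum_jx_j$ and $\sum_j\lambda_jx_j$. If $I_i$ is empty, $R_i$ decodes from the
first sum. Otherwise $I_i$ lies in one class, whose label $\lambda$ differs from
$\lambda_i$. After removing its side information, $R_i$ holds $x_i+s$ and
$\lambda_ix_i+\lambda s$, where $s=\sum_{j\in I_i}x_j$, and it solves for $x_i$.
Hence $\beta_q(\D)\le2$.

\noindent{\bf Lower bound:}
Apply any index code of rate $r$ to independent uniform messages, and let $Y$ be
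the codeword. With entropies in base $q$, define for $S\subseteq[n]$
\[
h(S)=\tfrac1tH(Y\mid x_{[n]\setminus S})
=\tfrac1tH(Y,x_{[n]\setminus S})-n+|S| .
\]
By the first expression, $h$ is nondecreasing, $h(\varnothing)=0$, and $h\le r$.
By the second, $h$ is submodular, and
\begin{equation}
\label{eq:decode}
h(S\cup\{i\})=h(S)+1\quad\text{for all } S\subseteq I_i ,
\end{equation}
because $Y$ and the messages outside $S\cup\{i\}$ determine $x_i$. In
particular, $h(\{i\})=1$ for all $i$. The nonnegative function
$\delta(j,k)=h(\{j,k\})-1$ satisfies the triangle inequality, since for distinct
$j,k,l$,
\[
\begin{split}
h(\{j,k\})+h(\{k,l\})&\ge h(\{j,k,l\})+h(\{k\})\\
&\ge h(\{j,l\})+1 .
\end{split}
\]
For $j,k\in I_i$, possibly equal, \eqref{eq:decode} gives $\delta(i,j)=1$ and
$0\le\delta(j,k)\le r-2$. Some $I_i$ is nonempty, so $r\ge2$, and hence
$\beta_q(\D)\ge2$. If $i,j$ is a conflict, summing along a path from $i$ to $j$
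in their class gives $1\le(n-1)(r-2)$. In that case
$\beta_q(\D)\ge2+1/(n-1)>2$.
\end{proof}

\end{document}
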